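\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\val}{\mathfrak v}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trop}{trop}

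\title{Khovanskii Bases in a Single Degree and in Codimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the coordinate ring of a projective variety of degree $D$ and codimension $c$. Bossinger proved that generators of $A$ whose values under a valuation have full rank form a Khovanskii basis exactly when an associated initial ideal is prime. We prove a version of this equivalence in every codimension $k\ge1$, for valuations of any rank, and give numerical tests. Agreement of two Hilbert functions in one degree $m\ge D-c$ makes the initial ideal prime up to embedded components and the associated graded algebra finitely generated. For full-rank valuations one degree $m\ge D-1$ gives primeness in codimension one, and decides the Khovanskii property if the toric algebra satisfies $(S_2)$. Both bounds are optimal. For valuations of lower rank, no bound polynomial in $D$ decides the Khovanskii property itself.
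\end{abstract}

\section{Introduction}

A full-rank valuation on the coordinate ring of a projective variety yields a toric degeneration once its value semi-group is finitely generated \cite{An13}. In practice one proves finite generation by guessing a Khovanskii basis\footnote{A set of elements whose classes generate the associated graded algebra of the valuation, see \cite{KM19}.} and verifying the guess. Building on Kaveh--Manon \cite{KM19}, Bossinger \cite[Theorem~1]{Bos} turned the verification into a question about one initial ideal: the values of given generators generate the value semi-group if and only if they have full rank and the initial ideal they define is prime.

Both conditions are global and involve all degrees. In this paper we ask how much of them has to be checked.

\medskip

Let $S=\CC[x_1,\dots,x_n]$ and let $A=S/I$ be the coordinate ring of a variety $X\subset\PP^{n-1}$. We write $d\ge2$ for the Krull dimension of $A$, and put $D=\deg X$ and $c=n-d$. Subvarieties of products of projective spaces are included by passing to the total degree. Let $\val$ be a valuation on $A$, of any rank, and let $M$ be the matrix with columns $\val(\bar x_i)$. The classes of the $\bar x_i$ generate a subalgebra $B\subset\gr_\val(A)$. We assume $\dim B=d$; for a full-rank valuation this is the condition on the rank of $M$ in \cite{Bos}. The \emph{defect} in degree $m$ is
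\[
\mu(m):=\dim A_m-\dim B_m .
\]
For a full-rank valuation it counts the values in degree $m$ that are not sums of columns of $M$. It can be computed from $M$ and the Hilbert function of $X$. The generators form a Khovanskii basis when all defects vanish. Our main result draws a conclusion from just one of them. It combines Theorems~\ref{thm:single}, \ref{thm:toric} and~\ref{thm:sharp}.

\begin{theorem*}
Assume that the classes of the generators are linearly independent, and that $\mu(m)=0$ for a single $m$.
\begin{itemize}
\item[(i)] If $m\ge D-c$, then $\init_M(I)$ is prime up to embedded components and $\gr_\val(A)$ lies in the normalization of $B$. In particular, $\gr_\val(A)$ is finitely generated.
\item[(ii)] If $\val$ has full rank and $m\ge D-1$, then $\gr_\val(A)$ and $B$ agree in codimension one.
\end{itemize}
In every dimension, the first bound is optimal for all $c\ge1$ and $D\ge c+2$, and the second is optimal as a function of $D\ge3$.
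\end{theorem*}

Part (ii) rests on a local form of Bossinger's equivalence (Theorem~\ref{thm:codim}). Her theorem is the case $k=d$ for valuations of full rank.

\begin{theorem*}
Let $1\le k\le d$. Then $\gr_\val(A)$ and $B$ agree at all primes of $B$ of height at most $k$ if and only if $S/\init_M(I)$ is locally a domain at all these primes.
\end{theorem*}

The statement is false for $k=0$. Together, the two theorems add two weaker conditions to the equivalence of \cite{Bos}.

\begin{corollary*}
Let $\val$ and $M$ have full rank, and let $\Gamma$ be the semi-group generated by the columns of $M$. Assume that $\CC[\Gamma]$ satisfies Serre's condition $(S_2)$. The following are equivalent:
\begin{itemize}
\item[(a)] the value semi-group of $\val$ is $\Gamma$;
\item[(b)] $\init_M(I)$ is prime;
\item[(c)] $\init_M(I)$ is prime locally at the generic point of each toric divisor of $\operatorname{Spec}\CC[\Gamma]$;
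\item[(d)] $\mu(D-1)=0$.
\end{itemize}
\end{corollary*}

\paragraph{Earlier work.}
The standard test lifts all relations of $B$ to $A$; see \cite[Theorem~11.4]{St96} and \cite[Theorem~2.17]{KM19}. Comparisons of Hilbert functions are used in \cite{BC,BDS}. For full-rank valuations, the standard test and Sturmfels' bound on toric ideals \cite[Lemma~4.6]{St97} show that it suffices to check the degrees up to $cD$. If $\Gamma$ is saturated, the degrees up to $d$ suffice \cite[Theorem~13.14]{St96}. Our proof of (i) uses equations obtained by projecting a variety from its own points, as in Noma's work \cite{No}. The local theorem is related to Hironaka's lemma and its extensions \cite{Ko,Kn}, which exclude embedded components from special fibres. Here nothing is assumed about the other components of the special fibre.

\paragraph{Limits of the test.}
One would like the degrees up to $D-c$ to decide the Khovanskii property itself. They do if $B$ is normal, if $\gr_\val(A)$ is Cohen--Macaulay, or if $X$ is a curve (Corollary~\ref{cor:cases}). For valuations of arbitrary rank this is false, even with any polynomial in $D$ in place of $D-c$ (Theorem~\ref{thm:MM}). For full-rank valuations with arbitrary $\Gamma$ we do not settle the question. It is closely related to the toric case of the Eisenbud--Goto conjecture, for which see \cite[\S4]{St97} and \cite{CH}.

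\medskip

We fix notation in \S\ref{sec:notation}. The local theorem is proved in \S\ref{sec:codim} and the degree bounds in \S\ref{sec:single}. In \S\ref{sec:app} we apply them to tropical varieties and Newton--Okounkov bodies, and in \S\ref{sec:sharp} we show that the bounds are optimal. The counterexample in lower rank is in the Appendix.

\section{Notation}\label{sec:notation}

We keep $S,I,A,X,d,D,c$ as above, and assume that all $\bar x_i\in A$ are non-zero. Let $\prec$ be a group order on $\ZZ^r$, and let $\val:A\setminus\{0\}\to(\ZZ^r,\prec)$ be a valuation that is trivial on $\CC^*$. We use the minimum convention for valuations and initial forms. The associated graded algebra $G:=\gr_\val(A)$ is a domain, and $\hat f\in G$ denotes the class of $f\ne0$. Let $M$ be the matrix with columns $a_i:=\val(\bar x_i)$, and put
\[
J:=\init_M(I),\qquad \phi:S\to G,\ x_i\mapsto\hat{\bar x}_i,\qquad B:=\operatorname{im}\phi,\qquad P:=\ker\phi .
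\]
If $\phi(\init_M(f))\ne0$, then this element is the class of $f(\bar x)$, so $f\notin I$. Hence
\begin{equation}\label{eq:JP}
J\subset P .
\end{equation}

An ideal that is homogeneous for a positive grading has the same Hilbert function as its initial ideals. Given finitely many such ideals, each with a weighting matrix, there is one linear form $e:\ZZ^r\to\ZZ$ such that $\init_{eM}=\init_M$ for each of them (compare \cite[\S3.1]{Bos}). Indeed, choose finitely many elements whose initial forms generate, and let $e$ preserve the order of the weights of their terms. This gives one inclusion, and the Hilbert functions give equality.

\medskip
\emph{From now on we assume $\dim B=d$.}

\begin{lemma}\label{lem:defect}
The valuation $\val$ is homogeneous, $P$ is a homogeneous minimal prime of $J$, and
\[
\mu(m)=\dim(G/B)_m=\dim(P/J)_m\qquad\text{for all } m.
\]
\end{lemma}

\begin{proof}
Choose $d$ variables with algebraically independent images in $B$. They generate a subfield of $\Frac(A)$ of finite index, on which $\val$ is monomial and hence invariant under scaling by $\CC^*$. So $\CC^*$ permutes the finitely many extensions of this valuation to $\Frac(A)$. Being divisible, it fixes each of them. Thus $\val$ is homogeneous, $\phi$ respects degrees, and $\dim G_m=\dim A_m=\dim(S/J)_m$. This gives the formulas. Minimality of $P$ follows from $\dim S/P=d=\dim S/J$.
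\end{proof}

In particular, $G=B$ if and only if $J=P$, if and only if $J$ is prime. We write $Y\subset\PP^{n-1}$ for the variety of $P$ and $D_0$ for its degree. Then $D_0\le D$, with equality exactly when the module $P/J$ has dimension less than $d$. All minimal primes of $J$ have dimension $d$, because $J$ is a flat limit of primes of that dimension. So $D_0=D$ means that $J$ is \emph{prime up to embedded components}.

\paragraph{Full rank.}
Suppose $\val$ has rank $d$. Then $G$ is the algebra of the value semi-group $S(A,\val)$, see \cite[\S2]{KM19}. After rescaling the variables we have $\phi(x_i)=t^{a_i}$. Let $\Gamma$, $\Lambda$ and $C$ be the semi-group, the lattice and the cone generated by the $a_i$. Then $B=\CC[\Gamma]$ and $P$ is its toric ideal. Our assumption says that $M$ has rank $d$, and $D_0$ is the normalized volume of $\conv(a_1,\dots,a_n)$ with respect to $\Lambda$. For a face $F$ of $C$ put
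\[
\Gamma_F:=\Gamma\cap F,\qquad \Lambda_F:=\ZZ\Gamma_F,\qquad \p_F:=P+(x_i\mid a_i\notin F).
\]

\section{Primeness in codimension $k$}\label{sec:codim}

Let $\p\supset P$ be a prime of $S$. Since $P$ is minimal over $J$, the ring $(S/J)_\p$ is a domain if and only if $J_\p=P_\p$.

\begin{definition}\label{def:codim}
Consider the primes $\p\supset P$ for which $\p/P$ has height at most $k$. We call $J$ \emph{prime in codimension $k$} if $J_\p=P_\p$ for all of them. We call the generators a \emph{Khovanskii basis in codimension $k$} if $G_\p=B_\p$ for all of them.
\end{definition}

In full rank both conditions need only be checked at the primes $\p_F$ for the faces $F$ of codimension $k$. This is because the image of $J:P$ in $B$, and the annihilator of each monomial in $G/B$, are monomial ideals. The second condition then reads $S(A,\val)\subset\Gamma+\Lambda_F$ for all these faces.

One implication holds prime by prime. Subduction need not terminate after localizing, so we measure its progress by an integer.

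\begin{proposition}\label{prop:local}
Let $\p\supset P$ be prime. If $J_\p=P_\p$, then $G_\p=B_\p$.
\end{proposition}

\begin{proof}
The ideal $J:P$ is $M$-homogeneous and not contained in $\p$. So there is an $M$-homogeneous $y\notin\p$ with $yP\subset J$. Let $f\in A$ be non-zero and homogeneous of positive degree. It suffices to show that $\phi(y)^N\hat f\in B$ for some $N$.

Adjoin a variable $z$ mapping to $f$. Let $\tilde I$, $\tilde M$ and $\tilde\phi$ be the ideal, the matrix and the map of this larger presentation. Choose $e$ with $\init_{eM}(I)=J$ and $\init_{e\tilde M}(\tilde I)=\init_{\tilde M}(\tilde I)$. In this proof $\init$ refers to the weight $e\tilde M$, and $\wt$ is the least weight of a term, with $\wt(0)=\infty$. By \eqref{eq:JP} for the larger presentation,
\begin{equation}\label{eq:tilde}
\tilde\phi(\init g)=0\qquad\text{for all } g\in\tilde I .
\end{equation}
Choose $q_0\in S$ with $z-q_0\in\tilde I$. Suppose we have $q_N\in S$ with $y^Nz-q_N\in\tilde I$, and put $\epsilon_N:=\wt(y^Nz)-\wt(q_N)$. As $\tilde\phi(y^Nz)\ne0$, equation \eqref{eq:tilde} forces $\epsilon_N\ge0$.

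If $\epsilon_N=0$, then \eqref{eq:tilde} gives $\phi(y)^N\hat f=\phi(\init q_N)\in B$, as desired. If $\epsilon_N>0$, it gives $\init q_N\in P$. Then $y\init q_N$ is an $eM$-homogeneous element of $\init_{eM}(I)$, hence the initial form of some $g\in I$. The polynomial $q_{N+1}:=yq_N-g$ satisfies $y^{N+1}z-q_{N+1}\in\tilde I$ and $\epsilon_{N+1}<\epsilon_N$. The $\epsilon_N$ are non-negative integers, so we reach the first case.
\end{proof}

\begin{theorem}\label{thm:codim}
For $1\le k\le d$, the generators are a Khovanskii basis in codimension $k$ if and only if $J$ is prime in codimension $k$. In this case $G$ lies in the normalization $\bar B$ of $B$, and $P/J$ is zero or has dimension less than $d-k$.
\end{theorem}

\begin{proof}
``$\Leftarrow$'' This is Proposition~\ref{prop:local}.

``$\Rightarrow$'' Since $k\ge1$, the domain $G$ lies in the intersection of the localizations of $B$ at its primes of height one. Primes of height one in $\bar B$ contract to primes of height one, so this intersection lies in $\bar B$. Hence $G/B$ is a finitely generated graded $B$-module. By assumption it is zero or has dimension less than $d-k$. By Lemma~\ref{lem:defect} the module $P/J$ has the same Hilbert function, and so the same dimension. It therefore vanishes at every prime $\p$ with $\dim S/\p\ge d-k$.
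\end{proof}

A domain satisfying $(S_2)$ is the intersection of its localizations at primes of height one. This gives:

\begin{corollary}\label{cor:S2}
If $B$ satisfies $(S_2)$ and $J$ is prime in codimension one, then $G=B$ and $J$ is prime.
\end{corollary}

\begin{example}
Theorem~\ref{thm:codim} fails for $k=0$. The irreducible quartic $(x_0x_2-x_1^2)^2=x_0x_2^3$ has two smooth branches at $[1:0:0]$. Let $\val$ record the degree and the order along one of them. The columns of $M$ are $(1,0),(1,1),(1,2)$, so $G\subset\Frac(B)$. But $J=\big((x_0x_2-x_1^2)^2\big)$ is nowhere reduced.
\end{example}

\section{Testing a single degree}\label{sec:single}

We need equations of low degree that cut out $Y$ up to lower-dimensional errors. They come from inner projections, as in \cite{No}. We include a proof of the form we use.

\begin{lemma}\label{lem:inner}
Let $Y\subset\PP^{n-1}$ be a non-degenerate variety of dimension $d-1\ge1$, codimension $c\ge1$ and degree $D_0$, with ideal $P$. The forms in $P$ of degree at most $D_0-c+1$ generate $P_\q$ for every homogeneous prime $\q$ with $\dim S/\q=d$.
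\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=1$ being clear. Let $c\ge2$ and project from a general point $q\in Y$. As $Y$ is not linear, it is not a cone with vertex $q$. So the closure $Y_q$ of its image has dimension $d-1$. It is non-degenerate, of codimension $c-1$ and of degree at most $D_0-1$. The forms provided by induction for $Y_q$ pull back to forms in $P$ of degree at most $D_0-c+1$.

Suppose $\q=P$. At a general $y\in Y$ the differentials of these forms cut out the $d$-plane $\langle q,T_yY\rangle$. Since $c\ge2$, this plane does not contain $Y$. So two general centres give different planes, which meet in $T_yY$. Hence our forms generate $P_P$.

Now suppose $\q$ defines a variety $Z\ne Y$. We need one of our forms not to vanish on $Z$. As $q\notin Z$, the projection is finite on $Z$, and its image $Z_q$ has dimension $d-1$. If $Z_q\ne Y_q$, induction applies. Assume therefore that $Z_q=Y_q$ for general $q$. By generic smoothness, for a general pair $(q,y)\in Y\times Y$ the line $\ell=\overline{qy}$ meets $Z$, it does so only at smooth points, and at each such point $z$ we have
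\[
\langle\ell,T_zZ\rangle=\langle\ell,T_yY\rangle .
\]
The same holds with $q$ and $y$ exchanged, so $T_yY\subset\langle y,T_qY\rangle$. Thus the projection of $Y$ from $T_qY$ has zero differential at a general point, and is constant. Then $Y$ lies in a $d$-plane, contradicting $c\ge2$.
\end{proof}

\begin{theorem}\label{thm:single}
Assume that $P$ contains no linear form and that $\mu(m)=0$ for one $m\ge D-c$. Then $J$ is prime up to embedded components and $B\subset G\subset\bar B$. In particular, $G$ is finitely generated. If $\val$ has full rank, then $\Gamma\subset S(A,\val)\subset C\cap\Lambda$.
\end{theorem}

In full rank, the assumption on $P$ says that the values $a_i$ are distinct.

\begin{proof}
If $c=0$, then $J=P=0$. Let $c\ge1$ and suppose $D_0<D$. Then $J_\q\ne P_\q$ for some homogeneous prime $\q$ with $\dim S/\q=d$. Choose a variable $x_i\notin\q$. Take a form in $P$ of degree at most $D_0-c+1\le m$. Its product with a suitable power of $x_i$ lies in $P_m=J_m$, so the form lies in $J_\q$. Lemma~\ref{lem:inner} now gives $J_\q=P_\q$, a contradiction. Hence $D_0=D$, and $\mu(k)=O(k^{d-2})$.

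Let $f\in G$ be homogeneous of degree $l>0$. If $f\notin\Frac(B)$, then $Bf\cap B=0$. This gives $\mu(k)\ge\dim B_{k-l}$, which grows too fast.

Suppose $f\in\Frac(B)\setminus\bar B$. Then $f$ has a pole along a homogeneous prime of height one in $\bar B$. Let $\p$ be its contraction to $B$, so that $\dim B/\p=d-1$. Consider the elements $bf^j$, where $j\ge1$ and $b$ runs through lifts of a basis of $(B/\p)_{k-jl}$. Comparing pole orders shows that they are linearly independent modulo $B$. Hence
\[
\mu(k)\ge\sum_{j\ge1}\dim(B/\p)_{k-jl}.
\]
The right side grows like $k^{d-1}$, again too fast. So $G\subset\bar B$, and $G$ is a finite $B$-module.
\end{proof}

\subsection{From the generic point to the toric divisors}\label{sec:toric}

In this subsection $\val$ has full rank. If $d+1$ of the $a_i$ span $\Lambda\otimes\mathbb R$, then the elements of $P$ in the corresponding variables form a principal ideal. We call its binomial generator a \emph{circuit}.

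Fix a facet $F$ of $C$. Let $Q_F:=\conv(a_i\mid a_i\in F)$, and let $D_F$ be its normalized volume with respect to $\Lambda_F$. Let $\nu(x)$ be the determinant, with respect to $\Lambda$, of a basis of $\Lambda_F$ together with $x$, with the sign chosen so that $\nu\ge0$ on $C$. For $a_j\notin F$ the group
\[
H_j:=\Lambda/(\Lambda_F+\ZZ a_j)
\]
has order $\nu_j:=\nu(a_j)$.

Triangulate the relative boundary of $Q_F$ by simplices $\rho$ with $d-2$ vertices among the $a_i$. If $d=2$, there is one empty simplex. For $z$ in the span of $F$ let $\lambda_\rho(z):=\pm\det(\rho,z)$, computed with respect to $\Lambda_F$ and non-negative on $F$. These forms cut out $F$ in its span. Put
\[
\kappa(z):=\sum_\rho\max(0,-\lambda_\rho(z)).
\]
This function is convex and positively homogeneous.

\begin{lemma}\label{lem:lift}
For every $z\in\Lambda_F$ there is $s\in\Gamma_F$ with $s+z\in\Gamma_F$ and $\deg s\le\kappa(z)+\max(0,D_F-2)$.
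\end{lemma}

\begin{proof}
If $\lambda_\rho(z)<0$, then adding some $a_i\in F$ with $\lambda_\rho(a_i)>0$ lowers $\kappa$ by at least one. So at most $\kappa(z)$ additions move $z$ into $F\cap\Lambda_F$. If $D_F=1$, then $Q_F$ is a unimodular simplex, $F\cap\Lambda_F=\Gamma_F$, and we are done.

Let $D_F\ge2$, and put $R:=\CC[\Gamma_F]$ and $\bar R:=\CC[F\cap\Lambda_F]$. The conductor $R:\bar R$ is spanned by monomials, so it suffices to find a non-zero element of degree $D_F-2$ in it. Let $N\subset R$ be a Noether normalization by linear forms. A general linear form $\ell$ generates $\Frac(R)$ over $\Frac(N)$, and its minimal polynomial $\chi$ is homogeneous of degree $D_F$. By Euler's formula the trace dual of $N[\ell]$ is $\chi'(\ell)^{-1}N[\ell]$. It contains the trace dual of $\bar R$, which is the graded $\bar R$-module $\operatorname{Hom}_N(\bar R,N)$.

The ring $\bar R$ is Cohen--Macaulay \cite{Ho}, so it is free over $N$. A homogeneous basis has an element of degree one, because $R\ne N$. Hence the trace dual of $\bar R$ contains some $\theta\ne0$ of degree $-1$. Then $\chi'(\ell)\theta$ has degree $D_F-2$ and multiplies $\bar R$ into $N[\ell]\subset R$.
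\end{proof}

\begin{lemma}\label{lem:volume}
For $a_i,a_j\notin F$ put $z_{ij}:=\nu_ja_i-\nu_ia_j$. Then $\kappa(z_{ij})+D_F\nu_j\le D_0$.
\end{lemma}

\begin{proof}
The pyramid $\conv(Q_F,a_j)$ has volume $D_F\nu_j$. Its sides are triangulated by the simplices $\conv(\rho,a_j)$. The linear form
\[
x\mapsto\lambda_\rho\big(\nu_jx-\nu(x)a_j\big)
\]
is non-negative on the pyramid, and equals $\pm\det(\rho,a_j,x)$ with respect to $\Lambda$. So $a_i$ lies beyond $\conv(\rho,a_j)$ exactly when $\lambda_\rho(z_{ij})<0$. In that case $\conv(\rho,a_j,a_i)$ has volume $-\lambda_\rho(z_{ij})$. These simplices and the pyramid have disjoint interiors and lie in $\conv(a_1,\dots,a_n)$.
\end{proof}

The next proof combines these estimates with the classical partial-sum argument for zero-sum sequences in a finite group.

\begin{proposition}\label{prop:facet}
The ideal $P_{\p_F}$ is generated by circuits and by binomials of degree less than $D_0$.
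\end{proposition}

\begin{proof}
Let $P'\subset S_{\p_F}$ be the ideal they generate. The variables $x_i$ with $a_i\in F$ are units. Let $w\in\ZZ^n$ be supported on these indices, with $Mw=0$. Some multiple $kw$ with $k\ge1$ is an integer combination of circuits supported on $F$, so $x^{kw}-1\in P'$. The factor $1+x^w+\dots+x^{(k-1)w}$ is congruent to $k$ modulo $\p_F$, hence a unit. Therefore $x^w-1\in P'$.

Now consider $u,v\in\ZZ_{\ge0}^n$ supported off $F$. Call them \emph{congruent} if $Mu-Mv\in\Lambda_F$. Call them \emph{linked} if moreover $x^u-x^{v+w}\in P'$, where $w\in\ZZ^n$ is supported on $F$ and $Mw=Mu-Mv$. By the first paragraph the choice of $w$ does not matter. Being linked is an equivalence relation compatible with addition. We must show that congruent vectors are linked.

We use induction on $\beta:=\nu(Mu)=\nu(Mv)$, the case $\beta=0$ being trivial. By induction, congruent vectors of level $\beta$ whose supports meet are linked. Suppose $u$ and $v$ are congruent but not linked. Write $|u|=\sum u_i$.

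\smallskip
\emph{Step 1: the lengths.} Let $j\in\supp v$. Suppose that $0\le u'\le u$, that $u'\notin\{0,u\}$, and that $Mu'\in\Lambda_F+ka_j$. Applying $\nu$ gives $k>0$. The vector obtained from $u-u'$ by adding $k$ to its $j$-th entry is congruent to $u$ and $v$. Its support meets both of theirs, which is impossible. So, for any ordering of the $|u|$ summands of $Mu$, the partial sums of lengths $0,\dots,|u|-1$ are distinct in $H_j$. Together with the symmetric statement this gives
\begin{equation}\label{eq:length}
|u|\le\nu_j\quad(j\in\supp v),\qquad |v|\le\nu_i\quad(i\in\supp u).
\end{equation}
In particular $|u||v|\le\sum_jv_j\nu_j=\beta$.

\smallskip
\emph{Step 2: the degree.} We have $z:=Mu-Mv=\beta^{-1}\sum_{i,j}u_iv_jz_{ij}$ and $|u|=\beta^{-1}\sum_{i,j}u_iv_j\nu_j$. Convexity of $\kappa$ and Lemma~\ref{lem:volume} give
\begin{equation}\label{eq:convex}
\kappa(z)+D_F|u|\le\frac{|u||v|}{\beta}\,D_0\le D_0 .
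\end{equation}
Lemma~\ref{lem:lift} provides a binomial $x^{u+w}-x^{v+w'}\in P$, with $w,w'\ge0$ supported on $F$, of degree at most
\[
|u|+\kappa(z)+\max(0,D_F-2).
\]
Its degree is at least $D_0$, because $u$ and $v$ are not linked. If $D_F\ge2$, then $|u|+D_F-2<D_F|u|$, contradicting \eqref{eq:convex}. Hence $D_F=1$ and $|u||v|=\beta$.

\smallskip
\emph{Step 3: the case of equality.} Now equality holds throughout \eqref{eq:length}. So the partial sums of Step~1 exhaust $H_j$. Exchanging the first two summands affects only the partial sum of length one, which therefore cannot change. Thus all $a_i$ with $i\in\supp u$ are equal in $H_j$. They all have $\nu_i=|v|$, so they are equal modulo $\Lambda_F$. Hence $u$ is congruent, and so linked, to a vector supported on a single index $i\in\supp u$. Likewise $v$ is linked to a vector supported on a single index $j$.

Since $D_F=1$, some $d-1$ of the vectors $a_l\in F$ form a basis of $\Lambda_F$. The two new vectors are joined by a binomial in the corresponding variables together with $x_i$ and $x_j$. This binomial is a multiple of a circuit. So $u$ and $v$ are linked, a contradiction.
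\end{proof}

\begin{theorem}\label{thm:toric}
Let $\val$ have full rank, and assume $\mu(m)=0$ for one $m\ge D-1$. Then $J$ is prime in codimension one, and
\[
\Gamma\subset S(A,\val)\subset\bigcap_{F\text{ facet}}(\Gamma+\Lambda_F).
\]
If $\CC[\Gamma]$ satisfies $(S_2)$, then $S(A,\val)=\Gamma$ and $J$ is prime.
\end{theorem}

\begin{proof}
Let $F$ be a facet. Every form in $P$ of degree less than $D$ lies in $J_{\p_F}$, as we see by multiplying it into degree $m$ with a power of some $x_i$ with $a_i\in F$. As $D_0\le D$, Proposition~\ref{prop:facet} leaves only the circuits $b$ of degree at least $D$.

Consider the $d+1$ variables defining $b$. Some $d$ of them have linearly independent values, so they are algebraically independent in $A$. Hence the $d+1$ variables generate a hypersurface ring inside $A$. Comparing Hilbert functions, its equation $f\in I$ has degree at most $D$. By \eqref{eq:JP}, the form $\init_M(f)$ is divisible by $b$. It is thus a non-zero scalar multiple of $b$, and $b\in J$.

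So $J_{\p_F}=P_{\p_F}$ for all facets. Now apply Theorem~\ref{thm:codim} and Corollary~\ref{cor:S2}.
\end{proof}

This also completes the proof of the corollary in the introduction.

\subsection{Deciding the Khovanskii property}

\begin{corollary}\label{cor:cases}
Assume that $P$ contains no linear form. In each of the following cases $G=B$ and $J$ is prime:
\begin{itemize}
\item[(i)] $B$ is normal and $\mu(m)=0$ for one $m\ge D-c$;
\item[(ii)] $G$ is Cohen--Macaulay, or $\val$ has full rank and saturated value semi-group, and $\mu(m)=0$ for all $m\le D-c$;
\item[(iii)] $X$ is a curve and $\mu(m)=0$ for all $m\le D-c$;
\item[(iv)] $X$ is a smooth surface, $\val$ has full rank, and $\mu(m)=0$ for all $m\le D-1$.
\end{itemize}
\end{corollary}

\begin{proof}
We may assume $c\ge1$. In all cases Theorem~\ref{thm:single} gives $D_0=D$ and $G\subset\bar B$. This proves (i).

(ii) As $G$ is finitely generated, the second hypothesis implies the first by \cite{Ho}. The ring $A$ has the Gr\"obner degeneration $G$, so it is Cohen--Macaulay as well. Their common $h$-vector thus has no internal zeros, starts with $1,c$ and has sum $D$. It therefore vanishes beyond degree $D-c$. So $G$ is generated in degrees at most $D-c$ as a module over a linear Noether normalization of $B$. These generators lie in $B$.

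For the rest we use that a non-degenerate variety of degree $D$ and codimension $c$ is $(D-c+1)$-regular if it is a curve \cite{GLP} or a smooth surface \cite{La}. Its Hilbert function is then polynomial from degree $D-c$ on.

(iii) Applying this to $X$ and $Y$ shows that $\mu$ is constant from degree $D-c$ on.

(iv) By Theorems~\ref{thm:toric} and~\ref{thm:codim}, the Hilbert polynomials of $X$ and $Y$ differ by a constant. Their common first difference $p$ is the Hilbert polynomial of a general hyperplane section of $Y$, which is an integral curve spanning the hyperplane. For $m>D-c$ we get
\[
\dim B_m-\dim B_{m-1}\ge p(m)=\dim A_m-\dim A_{m-1}.
\]
So $\mu(m)\le\mu(m-1)$ in this range.
\end{proof}

\section{Application: prime cones and Minkowski sums}\label{sec:app}

Let $\sigma$ be a maximal cone of $\trop(I)$, with the fan structure inherited from the Gr\"obner fan. Let $M$ be an integer $d\times n$ matrix whose rows span the same space as $\sigma$. Let $\Gamma$ be the semi-group generated by its columns, and $\Gamma_m$ the set of sums of $m$ columns.

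\begin{corollary}
Assume $\CC[\Gamma]$ satisfies $(S_2)$. Then $\sigma$ is a prime cone if and only if $|\Gamma_{D-1}|=\dim A_{D-1}$. If $\Gamma$ is saturated and the columns are distinct, then $D-1$ may be replaced by $D-c$.
\end{corollary}

\begin{proof}
Changing the rows of $M$ within their span replaces $\Gamma$ by an isomorphic semi-group. Choose $w$ in the relative interior of $\sigma$ whose entries span a $d$-dimensional $\mathbb Q$-vector space. By the fundamental theorem of tropical geometry \cite[\S3.2]{MS}, there is a real valuation $\val$ on a quotient domain of $A$ with $\val(\bar x_i)=w_i$. Since $d$ of these values are independent, the quotient is $A$ itself, and the value group is isomorphic to $\ZZ^d$. For this valuation $B\cong\CC[\Gamma]$ and $J=\init_w(I)$. Now apply Lemma~\ref{lem:defect}, Theorem~\ref{thm:toric} and Corollary~\ref{cor:cases}(i).
\end{proof}

Primeness in codimension one can also be certified by linear algebra, without a Gr\"obner basis. Let $\val$ have full rank, with variables scaled as in \S\ref{sec:notation}. For a facet $F$ let $p_F\in\{0,1\}^n$ be the point whose $i$-th coordinate is $1$ exactly when $a_i\in F$.

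\begin{corollary}\label{cor:jac}
Suppose that for each facet $F$ there are $c$ elements of $I$ whose initial forms have linearly independent differentials at $p_F$. Then $S(A,\val)$ is finitely generated and spans the cone $C$. If $\Gamma$ is saturated, this condition is equivalent to $S(A,\val)=\Gamma$.
\end{corollary}

\begin{proof}
The point $p_F$ is a zero of $\p_F$. The local ring of $S/J$ at $p_F$ has dimension at least $d$ and embedding dimension at most $d$. So it is regular, and its localization at $\p_F$ is a domain. Apply Theorem~\ref{thm:codim} and Corollary~\ref{cor:S2}. For the converse, $J=P$, and a normal toric variety is smooth along its orbits of codimension one.
\end{proof}

Consider a subvariety of a product of $s$ projective spaces, with coordinates $x_{ij}$ on the $i$-th factor, and a valuation that records the multidegree. Under the hypothesis of Theorem~\ref{thm:single} or of Corollary~\ref{cor:jac}, the Newton--Okounkov cone is $C$. Its slice in multidegree $(\lambda_1,\dots,\lambda_s)$ is then
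\[
\lambda_1\conv(\val(\bar x_{1j}))_j+\dots+\lambda_s\conv(\val(\bar x_{sj}))_j .
\]
In \cite{Bos} this decomposition, and with it the Minkowski property of string polytopes, is deduced from primeness of the whole initial ideal.

\section{Application: hyperelliptic curves and optimality}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
For all $d\ge2$, $c\ge1$ and $D\ge c+2$ there is a variety with these invariants and a full-rank valuation with the following properties. The columns of $M$ are distinct and have rank $d$, and $\mu(m)=0$ for all $m<D-c$, but $S(A,\val)\not\subset C$.
\end{theorem}

So Theorem~\ref{thm:single} is optimal. For $c=1$ the algebra $\CC[\Gamma]$ is a hypersurface ring and satisfies $(S_2)$, so Theorem~\ref{thm:toric} is optimal as a function of $D$.

\begin{proof}
Adjoining a variable with a new independent value raises $d$ by one, preserves $D$ and $c$, and replaces $\mu$ by its partial sums. So let $d=2$, and put $g:=D-c-1\ge1$. Consider the curve
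\[
y+y^{-1}=s^{g+1}.
\]
It has two points $p,q$ at infinity, and $s$ has a simple pole at both. The function $y$ has a pole of order $g+1$ at $p$ and a zero of that order at $q$. For $j=i+k(g+1)$ with $0\le i\le g$ put $e_j:=s^iy^k$. This function has pole order $j$ at $p$. Let
\[
W:=\{0,1\}\cup\{g+1,\dots,g+c\}.
\]
The $e_j$ with $j\in W$ include $1,s,y$ and have common polar divisor $(g+c)p+q$. So they map the curve birationally onto a curve $X\subset\PP^{c+1}$ of degree $D$. Let $\val$ record the degree and the pole order at $p$, with the opposite of the lexicographic order on $\ZZ^2$. The columns of $M$ are the $(1,j)$ with $j\in W$. The form $e_1^{g+1}-e_0^ge_{g+1}=y^{-1}$ has value $(g+1,-g-1)\notin C$.

Let $1\le m\le g$, and let $mW$ be the set of sums of $m$ elements of $W$. We show that $A_m$ lies in the span of the $e_j$ with $j\in mW$, which gives $\mu(m)=0$. Take a product $s^hy^k$ of $m$ generators, of which $k'\le k$ have index greater than $1$. Then $h\le m-k'+k'g$, so $\lfloor h/(g+1)\rfloor\le k'$. By the equation of the curve, the product is a combination of the $e_j$ with
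\[
j=\big(h-l(g+1)\big)+(k-l)(g+1),\qquad 0\le l\le\lfloor h/(g+1)\rfloor .
\]
If $c\le g+1$, then $k=k'$, and the products of $m$ generators correspond to the pairs $(h,k)$ with $0\le k\le m$ and $0\le h\le m+k(c-2)$. The pair $(h-l(g+1),k-l)$ is again of this kind, so $j\in mW$.

If $c>g+1$, then $mW$ consists of the integers in $[0,m]\cup[g+1,m(g+c)]$. For $l<k$ the index $j$ lies in the second interval. For $l=k$ we have $k=k'$, and $j$ lies in the first.
\end{proof}

\begin{example}
Finite generation itself can fail one degree below the bound. Let $g\ge1$, $c\ge g+1$ and $D=g+c+1$. Take a double cover of $\PP^1$ of genus $g$ and a very general fibre $p+q$, so that $p-q$ is not torsion. Embed the curve by the complete linear system of $(D-1)p+q$, and define $\val$ as above. The pole orders in degree one form the set $W$, and we choose coordinates realizing them. For $1\le m\le g$, Riemann--Roch gives $\dim A_m\le mD+1-g=|mW|$, so $\mu(m)=0$. The least pole order in degree $m$ is $-m+O(1)$. It never equals $-m$, because $p-q$ is not torsion. So, as in the familiar examples of \cite{An13}, the cone spanned by $S(A,\val)$ is not closed.
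\end{example}

\begin{example}
The assumption $\dim B=d$ is needed. On $A=\CC[x_0,x_1,x_2]$ put $s=x_1/x_0$ and $w=x_2/x_0-s^N$, with $N\ge2$. Take a full-rank monomial valuation in $x_0,s,w$ with $\val(w)\succ N\val(s)$. Then $B=\CC[x_0,x_0s,x_0s^N]$ has dimension two. Here $D=1$ and $\mu(m)=0$ for all $m<N$.

Condition $(S_2)$ is needed in the last statement of Theorem~\ref{thm:toric}. Take the rational normal quartic with coordinates $1,s,s+s^2,s^3,s^4$, valued by degree and order at $s=0$. Then $\mu(1)=1$, while $\mu(m)=0$ for all $m\ge2$.
\end{example}

\appendix
\section{Appendix: late defects in lower rank}

\begin{theorem}\label{thm:MM}
For every $k$ there is a variety of degree $D\le2^{O(k)}$ with a $\ZZ$-valued valuation such that $\dim B=d$, the ideal $P$ contains no linear form, and $\mu(m)=0$ for all $m\le2^{2^k}$, but $G\ne B$.
\end{theorem}

We combine the Rees-like algebras and the homogenization of McCullough--Peeva \cite{MP} with the following result of Mayr--Meyer \cite{MM}. Put $E:=2^{2^k}$. There are $O(k)$ variables, among them $s,f,a,b$, and $O(k)$ differences of non-constant monomials, of degree bounded independently of $k$, with the following property. Under the congruence on monomials that they generate, the monomials that are congruent to $sa$ and divisible by $s$ or $f$ are exactly $sa$ and $fab^E$.

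\begin{proof}
Homogenize these binomials with a variable $x_0$. Let $K$ be the ideal generated by them and by $f$. Let $\q\supset K$ be the ideal of all variables other than $x_0$, and put $g:=sa$. Then $K:g$ contains a power of $x_0$.

On the other hand, every form $h\in K:g$ of degree $l<E$ lies in $\q$. To see this, consider the functional on forms of degree $l+2$ that adds the coefficients of the monomials whose dehomogenization is congruent to $sa$. It vanishes on $K$, and it sends $gh$ to the coefficient of $x_0^l$ in $h$.

Let $T$ be the polynomial ring with one further variable $z$. Our valuation is the order of vanishing along $z=0$. Put
\[
\mathfrak a:=K+z\q+(z^2,\ g+zx_0),\qquad \mathfrak a':=K+z\q+(z^2,\ g).
\]
The ideal $\mathfrak a'$ is generated by the initial forms of the $O(k)$ listed generators of $\mathfrak a$. Modulo $z\q+(z^2)$, the elements of $\mathfrak a$ are the $(h'+hg)+zx_0h$ with $h'\in K$ and $h,h'$ free of $z$. Hence
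\[
\init(\mathfrak a)=\mathfrak a'+zx_0(K:g).
\]
This ideal is larger than $\mathfrak a'$, but agrees with it in all degrees up to $E$.

Let $t$ be a variable of degree one and put
\[
A':=T[t^2,\mathfrak at]=T[t^2]\oplus\mathfrak at\,T[t^2].
\]
Its associated graded algebra $G'$ is given by the same formula with $\init(\mathfrak a)$ in place of $\mathfrak a$. The classes of its generators generate the algebra $B'$ given by $\mathfrak a'$. All three have the dimension of $T[t]$.

It remains to pass to generators of degree one. Let $w_1,\dots,w_N$ be $t^2$ and the products of $t$ with the generators of $\mathfrak a$. Here $N=O(k)$, and the degrees $\deg w_i=l_i+1\ge2$ are bounded. With new variables $u_i$ of degree one and value zero, put
\[
A:=A'[u_i,\ w_i/u_i^{l_i}\mid 1\le i\le N]\subset A'[u_1^{\pm1},\dots,u_N^{\pm1}].
\]
This domain is generated by the variables of $T$, the $u_i$ and the $y_i:=w_i/u_i^{l_i}$. These have degree one and linearly independent classes. Grading by the exponents of the $u_i$ shows that $A$ is a free $A'$-module. A basis consists of the monomials in $u_i,y_i$ that are divisible by no $y_iu_i^{l_i}$. In the same way $G$ and $B$ are free over $G'$ and $B'$ on the classes of these monomials. So $\dim B=\dim A$, and $G$ and $B$ are different but agree in all degrees up to $E$.

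Finally, the Hilbert series of $A$ is that of $A'$ times $\prod_i(1-\tau^{l_i+1})/(1-\tau)^2$. The series of $A'$ has the same leading term at $\tau=1$ as that of $T[t]$. Hence $D=\prod_i(l_i+1)\le2^{O(k)}$.
\end{proof}

\end{document}
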